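\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{hyperref}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Map}{\operatorname{Map}}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Fiberwise detection of relative $\AA^1$-contractibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth morphism of finite presentation is an $\AA^1$-weak equivalence over its base exactly when its fibers are $\AA^1$-contractible over the residue fields. We derive this criterion directly from Hensel's lemma and Nisnevich excision. The proof does not invoke the Morel--Voevodsky localization theorem, hypercompleteness, or induction on the dimension. It applies to every quasi-compact and quasi-separated base, of finite Krull dimension or not.
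\end{abstract}

\maketitle

\section*{Introduction}

Most techniques for proving that a smooth scheme is $\AA^1$-contractible work over a field. To use them for a family $f\colon X\to S$, one needs to know that contractions of the individual fibers, chosen with no compatibility at all, force the family to be contractible over $S$. This is the first main result of Dubouloz, Madhavan Vijayalakshmi and {\O}stv{\ae}r \cite[Proposition~1.15]{DMO}, for quasi-compact and quasi-separated (qcqs) bases of finite Krull dimension. The purpose of this note is to prove it with fewer tools. The hypothesis on the dimension disappears along the way.
\medskip

\noindent\textbf{Main Result.}
\emph{Let $S$ be a qcqs scheme. A smooth morphism of finite presentation $f\colon X\to S$ is an $\AA^1$-weak equivalence over $S$ if and only if $X_s$ is $\AA^1$-contractible over $\kappa(s)$ for all $s\in S$.}
\medskip

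The proof in \cite{DMO} follows that of Asok--Bachmann--Elmanto--Hopkins \cite[Proposition~2.1]{ABEH}, who treat arbitrary motivic spaces over bases locally of finite Krull dimension. See also \cite[Proposition~2.1.48]{Mad} for noetherian bases and \cite[Proposition~B.3]{BH} for the stable prototype. That argument is brief because it rests on two substantial theorems. Hypercompleteness in finite Krull dimension \cite[Proposition~A.3]{BH} allows one to replace $S$ by its local schemes. The localization theorem \cite[\S3, Theorem~2.21]{MV} then drives an induction on the dimension.

Here the first theorem, the passage to local schemes and the induction are removed altogether. The second theorem is replaced by a computation with presheaves of sets (Proposition~\ref{prop:fiber}), which needs neither the gluing square nor the functors $i^*$, $j^*$ and $j_\sharp$. Apart from formal properties of sheaves and localizations, the only homotopical input is the description of Nisnevich descent by distinguished squares.
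\medskip

\noindent\textbf{Strategy of proof.}
Let $\eta\colon X\to F$ be the $\AA^1$-localization of $X$, and let $U\subset S$ be the largest open set over which $F$ is contractible. Suppose that $s$ is a generic point of $S\smallsetminus U$. The germ $E$ of $F$ at $s$ satisfies descent for \'etale maps which are Nisnevich covers on the fiber over $s$ alone. Such a sheaf cannot distinguish $X$ from $X_s$, because in \'etale coordinates the lifts of a map to $X_s$ locally form a torsor under a module. Thus the germ of $\eta$ is constant. Since $\eta$ is a single section of $F$, it is constant over a neighborhood of $s$, and this enlarges $U$.
\medskip

Several of these ideas are borrowed. The combination of Hensel's lemma with a linear homotopy is due to Morel and Voevodsky, and it is the geometric heart of their localization theorem; see Hoyois's account \cite[\S1]{Hoy}. The use of henselian stalks to control a direct image also comes from \cite[\S3]{MV}. Proposition~\ref{prop:fiber} is a streamlined form of these arguments at a point that need not be closed. Topologies adapted to fibers over the base are used by Druzhinin--Kolderup--{\O}stv{\ae}r \cite{DKO}, and enlarging a maximal open set at a generic point of its complement goes back to Brown--Gersten \cite{BG}. The simplification comes from applying these ideas directly to the germ $E$, and from following the one section $\eta$ in place of all the homotopy sheaves of $F$.
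\medskip

\noindent\textbf{Structure of the paper.}
Section~1 lists the standard facts that we use and proves the easy implication. Section~2 treats a single fiber. Section~3 proves the main result and applies it to $\AA^n$-fiber spaces.

\section{Preliminaries}

\subsection{Conventions}
Throughout, $S$ is a qcqs scheme and $Sm_S$ is the category of smooth $S$-schemes of finite presentation, separated or not. An $S$-scheme \emph{lies over} an open set $U\subset S$ if its image is contained in $U$. A \emph{Nisnevich cover} is a finite family of \'etale maps in $Sm_S$ that is jointly surjective on points with values in any field.

Presheaves take values in spaces unless we say otherwise, and their limits and colimits are homotopy limits and colimits. Schemes and sieves are regarded as presheaves of sets. For presheaves $P$ and $E$ we put $E(P)=\Map(P,E)$. We say that $E$ \emph{inverts} a map $P\to Q$ if $E(Q)\to E(P)$ is an equivalence. A sheaf is a presheaf that inverts the inclusions of covering sieves. We use freely that every presheaf is the colimit of the representables mapping to it, that colimits of presheaves are stable under pullback, and that $E(-)$ turns colimits into limits.

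\subsection{\texorpdfstring{$\AA^1$}{A1}-local spaces}
A presheaf on $Sm_S$ is \emph{$\AA^1$-invariant} if it inverts $\AA^1\times Y\to Y$ for all $Y\in Sm_S$. It is \emph{$\AA^1$-local} if it is also a Nisnevich sheaf. An \emph{$\AA^1$-weak equivalence} is a map inverted by all $\AA^1$-local presheaves, and $X\in Sm_S$ is \emph{$\AA^1$-contractible} if $X\to S$ is one. The variant with hypercovers is discussed in Remark~\ref{rem:hyper}. We need three standard facts.
\begin{enumerate}
\item[(L)] Every $X\in Sm_S$ admits an $\AA^1$-weak equivalence $\eta\colon X\to F$ with $F$ $\AA^1$-local. The scheme $X$ is $\AA^1$-contractible if and only if $F(Y)\simeq *$ for all $Y\in Sm_S$. This is the formal theory of Bousfield localization \cite[\S5.5.4]{HTT}.
\item[(N)] A presheaf is a Nisnevich sheaf if and only if it sends the empty scheme to a point and Nisnevich distinguished squares to cartesian squares \cite[Theorem~3.2.5]{AHW}, \cite[Appendix~A]{BH}. Consequently, filtered colimits of $\AA^1$-local presheaves are $\AA^1$-local.
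\item[(H)] If $A$ is a henselian local ring with residue field $\kappa$ and $Z'\to Z$ is \'etale, then the map $Z'(A)\to Z(A)\times_{Z(\kappa)}Z'(\kappa)$ is bijective. This is Hensel's lemma \cite[Tag~04GG]{Stacks}.
\end{enumerate}

All the $\AA^1$-homotopies in this note come from the next observation.

\begin{lemma}\label{lem:module}
Let a presheaf of $\OO$-modules $M$ on $Sm_S$ act freely on a presheaf of sets $P$. Then every $\AA^1$-invariant presheaf $E$ inverts the map $P\to P/M$ to the presheaf quotient.
\end{lemma}

\begin{proof}
The map is the colimit of its pullbacks along the maps $Y\to P/M$ with $Y\in Sm_S$. Each such map lifts to $P$, so the pullback is isomorphic to the projection $M\times Y\to Y$. Scalar multiplication $\AA^1\times M\to M$ shows that the zero section is an $\AA^1$-homotopy inverse of this projection. Finally, $E$ inverts $\AA^1\times Q\to Q$ for every presheaf $Q$, by passage to colimits, and so it inverts $\AA^1$-homotopy equivalences.
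\end{proof}

\subsection{Restriction to a fiber}
Let $s\in S$ and $k=\kappa(s)$. For a presheaf $B$ on $Sm_k$, define a presheaf $s_*B$ on $Sm_S$ by
\[
(s_*B)(Y)=B(Y_s).
\]
The functor $s_*$ preserves all limits and colimits of presheaves, since these are computed objectwise.

\begin{lemma}\label{lem:easy}
If $G$ is $\AA^1$-local over $k$, then $s_*G$ is $\AA^1$-local over $S$. Hence the fibers of an $\AA^1$-contractible $X\in Sm_S$ are $\AA^1$-contractible.
\end{lemma}

\begin{proof}
The functor $Y\mapsto Y_s$ preserves Nisnevich covers, their \v{C}ech nerves, and products with $\AA^1$. This gives the first assertion. The second follows because $G(\Spec k)\to G(X_s)$ is the map $(s_*G)(S)\to(s_*G)(X)$.
\end{proof}

\section{\texorpdfstring{$\AA^1$}{A1}-invariant sheaves along a fiber}

Fix a point $s\in S$, not necessarily closed, and put $k=\kappa(s)$. A \emph{Nisnevich neighborhood} of a point $y$ of $Y\in Sm_S$ is an \'etale map $Y'\to Y$ in $Sm_S$ together with a lift of $\Spec\kappa(y)\to Y$.

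\begin{defn}
A sieve on $Y\in Sm_S$ is \emph{$s$-covering} if it contains a Nisnevich neighborhood of every point of the fiber $Y_s$. These sieves form a Grothendieck topology, because Nisnevich neighborhoods are stable under base change and composition. Its sheaves are called \emph{$s$-sheaves}.
\end{defn}

Every $s$-sheaf is a Nisnevich sheaf. For $y\in Y_s$, the \emph{stalk} of a presheaf of sets $P$ at $(Y,y)$ is the filtered colimit of the sets $P(Y')$ over the Nisnevich neighborhoods of $y$. Only stalks at points over $s$ will be considered. Put
\[
A=\OO^h_{Y,y},\qquad \bar A=A\otimes_{\OO_{S,s}}k=A/\mathfrak m_sA.
\]
Both rings are henselian local with residue field $\kappa(y)$. By finite presentation, the stalk of $X\in Sm_S$ is $X(A)$, and the stalk of $s_*W$ for $W\in Sm_k$ is $W(\bar A)$.

\begin{lemma}\label{lem:stalk}
An $s$-sheaf inverts every map of presheaves of sets that is bijective on stalks.
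\end{lemma}

\begin{proof}
By the definition of $s$-covering sieves, such a map is locally injective and locally surjective. It therefore induces an isomorphism of associated sheaves of sets. These are also the associated sheaves of spaces, since sheafification is left exact \cite[\S6.2.2]{HTT} and so preserves discrete objects.
\end{proof}

The two kinds of maps in Lemmas~\ref{lem:module} and~\ref{lem:stalk} suffice to connect a smooth scheme to its fiber.

\begin{prop}\label{prop:fiber}
Every $\AA^1$-invariant $s$-sheaf $E$ is equivalent to $s_*G$ for an $\AA^1$-local presheaf $G$ on $Sm_k$. In particular, $E(S)\to E(X)$ is an equivalence for every $X\in Sm_S$ whose fiber $X_s$ is $\AA^1$-contractible.
\end{prop}

\begin{proof}
Set $G(W)=E(s_*W)$ for $W\in Sm_k$. Since $s_*$ preserves colimits, we have $G(B)\simeq E(s_*B)$ for every presheaf $B$ on $Sm_k$.
\medskip

\emph{The presheaf $G$ is $\AA^1$-local.}
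The map $s_*(\AA^1\times W)\to s_*W$ is the quotient by a free action of the $\OO$-module $s_*\OO$, so $G$ is $\AA^1$-invariant by Lemma~\ref{lem:module}. Let $C\subset W$ be a Nisnevich covering sieve. The inclusion $s_*C\subset s_*W$ is surjective on stalks, because by (H) every $\bar A$-point of $W$ lifts to a member of a Nisnevich cover contained in $C$. Hence $G(W)\simeq G(C)$ by Lemma~\ref{lem:stalk}.
\medskip

\emph{Comparison with $E$.}
For $X\in Sm_S$, restriction of morphisms to the fiber defines a natural map $X\to s_*X_s$. Applying $E$ gives maps $G(X_s)\to E(X)$, that is, a morphism $s_*G\to E$. Both sides are Nisnevich sheaves, the first by Lemma~\ref{lem:easy}. Every $X$ has a finite cover by quasi-compact open sets that are \'etale over affine spaces \cite[Tag~054L]{Stacks}, and their intersections are of the same kind. It is therefore enough to show that $E$ inverts $X\to s_*X_s$ when there is an \'etale map $X\to\AA^d_S$.

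In that case, consider the presheaves of sets
\[
P=\AA^d_S\times_{s_*\AA^d_k}s_*X_s,\qquad M=\ker\bigl(\OO^d\to s_*\OO^d\bigr).
\]
The module $M$ acts freely on $P$ by translation in the first factor, and our map factors as
\[
X\longrightarrow P\longrightarrow P/M\longrightarrow s_*X_s.
\]
On stalks, the first arrow is $X(A)\to A^d\times_{\bar A^d}X(\bar A)$. This is bijective, since by (H) for $A$ and for $\bar A$ both sides equal $A^d\times_{\kappa(y)^d}X(\kappa(y))$. The last arrow is injective by the definition of $M$, and it is surjective on stalks because $A^d\to\bar A^d$ is surjective. Thus $E$ inverts the outer arrows by Lemma~\ref{lem:stalk}, and the middle one by Lemma~\ref{lem:module}.
\end{proof}

\section{Relative \texorpdfstring{$\AA^1$}{A1}-contractibility over a qcqs base}

\subsection{The germ of an \texorpdfstring{$\AA^1$}{A1}-local space}
Let $F$ be an $\AA^1$-local presheaf on $Sm_S$. We call $F$ \emph{contractible over} an open set $U\subset S$ if $F(Y)\simeq *$ for all $Y\in Sm_S$ lying over $U$. For a quasi-compact open set $V\subset S$, the presheaf $F^V\colon Y\mapsto F(Y_V)$ is again $\AA^1$-local. The \emph{germ} of $F$ at $s\in S$ is the filtered colimit
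\[
E=\colim_{V\ni s}F^V
\]
over the quasi-compact open neighborhoods of $s$. It is $\AA^1$-local by (N).

\begin{lemma}\label{lem:germ}
Suppose that $F$ is contractible over an open set $U$ containing all generizations of $s$ other than $s$. Then the germ $E$ of $F$ at $s$ is an $s$-sheaf.
\end{lemma}

\begin{proof}
Let $C$ be an $s$-covering sieve on $Y$, and let $D$ be the sieve of all $T\to Y$ with $T$ lying over $U$. We first show that $C\cup D$ restricts to a Nisnevich covering sieve of $Y_V$ for some quasi-compact open neighborhood $V$ of $s$.

For each $y\in Y_s$, choose a Nisnevich neighborhood $Y^y\to Y$ in $C$. If $y$ is the prime $\mathfrak p$ of an affine chart $\Spec R$, then $\kappa(y)$ is the filtered colimit of the rings $(R/I)[1/r]$ with $I\subset\mathfrak p$ finitely generated and $r\notin\mathfrak p$. Hence $Y^y\to Y$ has a section over a constructible locally closed subscheme $T_y=\Spec (R/I)[1/r]$ containing $y$. Now consider
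\begin{itemize}
\item the sets $T_y$, for $y\in Y_s$;
\item the affine open subsets of $Y$ lying over $U$;
\item the sets $Y\smallsetminus Y_V$, for $V$ a quasi-compact open neighborhood of $s$.
\end{itemize}
They cover $Y$, because a point that belongs to every $Y_V$ maps to a generization of $s$. They are open in the constructible topology of $Y$, which is compact \cite[Tag~0901]{Stacks}. Take a finite subcover, and let $V$ be a quasi-compact open neighborhood of $s$ contained in all those that occur in it. Then $Y_V$ is covered by finitely many sets of the first two kinds. The corresponding $Y^y$ and affine open sets belong to $C\cup D$ and restrict to a Nisnevich cover of $Y_V$, as required.
\medskip

We conclude that the restriction maps give equivalences
\[
E(Y)\simeq E(Y\times V)\simeq E\bigl((C\cup D)\times V\bigr)\simeq E(C\cup D)\simeq E(C).
\]
The first and third hold because $E$ inverts $Q\times V\to Q$ for representable $Q$, by cofinality, and hence for all $Q$. The second is Nisnevich descent. For the last, $D$ and $C\cap D$ are colimits of schemes lying over $U$, so that $E(D)\simeq E(C\cap D)\simeq *$. It follows that
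\[
E(C\cup D)\simeq E(C)\times_{E(C\cap D)}E(D)\simeq E(C).\qedhere
\]
\end{proof}

\subsection{The fiberwise criterion}

\begin{theorem}\label{thm:main}
Let $S$ be a qcqs scheme and let $f\colon X\to S$ be smooth of finite presentation. The following are equivalent:
\begin{enumerate}
\item $f$ is an $\AA^1$-weak equivalence over $S$;
\item $X_s$ is $\AA^1$-contractible over $\kappa(s)$ for every $s\in S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:easy} gives $(1)\Rightarrow(2)$. Assume (2), and let $\eta\colon X\to F$ be as in (L). Let $U$ be the union of the quasi-compact open sets over which $F$ is contractible. By Zariski descent, $F$ is contractible over $U$. We must show that $U=S$.

If not, let $s$ be the generic point of an irreducible component of $S\smallsetminus U$. All other generizations of $s$ lie in $U$. By Lemma~\ref{lem:germ} and Proposition~\ref{prop:fiber}, the germ $E$ of $F$ at $s$ satisfies $E(S)\simeq E(X)$. In particular,
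\[
f^*\colon\colim_{V\ni s}\pi_0F(V)\longrightarrow\colim_{V\ni s}\pi_0F(X_V)
\]
is surjective. Applying this to $\eta\in F(X)$, we find a quasi-compact open neighborhood $V$ of $s$ and a point $x\in F(V)=F^V(S)$ with $\eta|_{X_V}\simeq f_V^*x$.

This says that the restriction map $F\to F^V$ and the constant map with value $x$ become homotopic after composition with $\eta$. As $F^V$ is $\AA^1$-local, it inverts $\eta$, so the two maps are themselves homotopic. If $Y$ lies over $V$, the restriction $F(Y)\to F^V(Y)=F(Y)$ is the identity, and we have just shown that it factors through a point. Thus $F$ is contractible over $V$, which contradicts $s\notin U$.
\end{proof}

Since affine spaces are $\AA^1$-contractible, we obtain \cite[Theorem~2.4]{DMO} with no restriction on the dimension of the base.

\begin{corollary}
Let $f\colon X\to S$ be an $\AA^n$-fiber space over a qcqs scheme, that is, a smooth morphism of finite presentation with $X_s\cong\AA^n_{\kappa(s)}$ for all $s\in S$. Then $X$ is $\AA^1$-contractible over $S$.\qed
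\end{corollary}

\begin{remark}\label{rem:hyper}
Theorem~\ref{thm:main} remains true if $\AA^1$-local presheaves are required to satisfy descent for all Nisnevich hypercovers. Over a field this does not change the definition \cite[\S3, Proposition~1.16]{MV}, so (2) keeps its meaning. Over $S$ it can only enlarge the class of $\AA^1$-weak equivalences, so (2) still implies (1). The converse is proved as in Lemma~\ref{lem:easy}, because $Y\mapsto Y_s$ preserves Nisnevich hypercovers.
\end{remark}

\begin{example}
Condition (2) cannot be restricted to closed points. If $S$ is the spectrum of a discrete valuation ring with fraction field $K$, the closed fiber of $S\sqcup\Spec K\to S$ is a point, while its generic fiber is disconnected. Nor can the residue fields be replaced by their algebraic closures: nontrivial forms of the affine line over an imperfect field are not $\AA^1$-contractible \cite[Example~1.10]{DMO}.
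\end{example}

\begin{thebibliography}{ABEH25}

\bibitem[ABEH25]{ABEH}
A.~Asok, T.~Bachmann, E.~Elmanto, and M.~J.~Hopkins,
\emph{Unstable motivic and real-\'etale homotopy theory},
arXiv:2501.15651.

\bibitem[AHW17]{AHW}
A.~Asok, M.~Hoyois, and M.~Wendt,
\emph{Affine representability results in $\AA^1$-homotopy theory, I: vector bundles},
Duke Math. J. \textbf{166} (2017), 1923--1953.

\bibitem[BG73]{BG}
K.~S.~Brown and S.~M.~Gersten,
\emph{Algebraic $K$-theory as generalized sheaf cohomology},
in: Algebraic $K$-theory I, Lecture Notes in Math. \textbf{341}, Springer, 1973, 266--292.

\bibitem[BH21]{BH}
T.~Bachmann and M.~Hoyois,
\emph{Norms in motivic homotopy theory},
Ast\'erisque \textbf{425} (2021).

\bibitem[DK{\O}20]{DKO}
A.~Druzhinin, H.~Kolderup, and P.~A.~{\O}stv{\ae}r,
\emph{The trivial fiber topology and framed motives over the integers},
arXiv:2012.07365.

\bibitem[DM{\O}26]{DMO}
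A.~Dubouloz, K.~K.~Madhavan Vijayalakshmi, and P.~A.~{\O}stv{\ae}r,
\emph{Relative $\AA^1$-contractibility of smooth schemes},
arXiv:2605.07638.

\bibitem[Hoy21]{Hoy}
M.~Hoyois,
\emph{The localization theorem for framed motivic spaces},
Compos. Math. \textbf{157} (2021), 1--11.

\bibitem[Lur09]{HTT}
J.~Lurie,
\emph{Higher topos theory},
Ann. of Math. Stud. \textbf{170}, Princeton University Press, 2009.

\bibitem[Mad26]{Mad}
K.~K.~Madhavan Vijayalakshmi,
\emph{Relative $\AA^1$-contractibility of smooth schemes and exotic motivic spheres},
arXiv:2603.04167.

\bibitem[MV99]{MV}
F.~Morel and V.~Voevodsky,
\emph{$\AA^1$-homotopy theory of schemes},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{90} (1999), 45--143.

\bibitem[Sta]{Stacks}
The Stacks Project Authors,
\emph{The Stacks Project},
\url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
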